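# Maximality of the semilinear group of the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an algebraically closed field of infinite transcendence degree, in any characteristic. We prove that every permutation group of $\mathbb P^1(K)$ properly containing $\mathrm{P\Gamma L}_2(K)$ is highly transitive. For these fields, including $\mathbb C$, this answers a question of Kaplan and Simon. The best previous result was 4-transitivity.

## 1. Introduction

Give $\operatorname{Sym}(\Omega)$ the topology of pointwise convergence. A subgroup is dense exactly when it is *highly transitive*, that is, $j$-transitive for every $j$. A proper closed subgroup is *maximal-closed* if every larger subgroup is dense.

**Previous results.** Bogomolov and Rovinsky [BR] proved that $\mathrm{P\Gamma L}_n(K)$ is maximal-closed on $\mathbb P^{n-1}(K)$ for every infinite field $K$ and $n\ge3$. Kaplan and Simon [KS] proved this for $\mathrm{AGL}_n(\mathbb Q)$, $n\ge2$, and independently for $\mathrm{PGL}_n(\mathbb Q)$, $n\ge3$. These proofs rely on collinearity, which is trivial on a line.

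Kaplan and Simon asked whether
$$\mathrm{P\Gamma L}_2(K)=\mathrm{PGL}_2(K)\rtimes\operatorname{Aut}(K)$$
is maximal-closed for algebraically closed fields $K$ that are transcendental over the prime field. Halevi and Kaplan [HK] proved that every larger group is then 4-transitive. To my knowledge, maximality was not known for any such $K$.

**Theorem A.** *Let $K$ be algebraically closed of infinite transcendence degree. Every group $G$ with $\mathrm{P\Gamma L}_2(K)\lneq G\le\operatorname{Sym}(\mathbb P^1(K))$ is highly transitive. Hence $\mathrm{P\Gamma L}_2(K)$ is maximal-closed.*

This covers all uncountable algebraically closed fields and the countable ones of infinite transcendence degree. We do not decide maximality in finite transcendence degree. The following consequence, however, has no such restriction. Call a relation on $\mathbb P^1(K)$ *projective* if it is $\mathrm{PGL}_2(K)$-invariant and definable in the field $K$ without parameters.

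**Corollary B.** *Let $K$ be any algebraically closed field, and let $R$ be a projective relation not definable from equality. Then every projective relation is definable without parameters in $(\mathbb P^1(K),R)$.*

**Method.** We adapt the strategy of Madarász, Stannett and Székely [MSS]. Field automorphisms preserve every field-definable geometry, so they can be factored out. A fundamental theorem of geometry identifies what remains, and ultrapowers turn the result into a definability theorem.

In [MSS] the dimension is at least two and collinearity is given. Here we must construct an incidence geometry from the group. A group that is not highly transitive preserves a pregeometry (§2). We show that, over a base of finite rank, this pregeometry is algebraic dependence (§§3–5). A theorem of Evans and Hrushovski then replaces the fundamental theorem of affine geometry (§6).

**Notation.** Put $\Omega=\mathbb P^1(K)$ and $\Gamma=\mathrm{P\Gamma L}_2(K)$. For $A\subseteq\Omega$, let $\operatorname{acl}(A)$ be the algebraic closure in $K$ of the field generated by $A\setminus\{\infty\}$. Write $\operatorname{td}$ for transcendence degree. A set is *small* if its transcendence degree is finite. A *small field* is a small algebraically closed subfield of $K$.

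Isomorphisms between subfields of finite transcendence degree extend to automorphisms of $K$. Points of varieties are identified with coordinate tuples.

Besides standard facts on algebraic groups, we use two theorems.

**Fact 1** (Hrushovski's group configuration theorem; see [Ba, Theorem 6.1], [BY, §2.2]). *Let $k$ be algebraically closed. Arrange six tuples as the intersection points of four lines in general position. Suppose that, over $k$, non-collinear triples are independent and each tuple on a line is algebraic over the other two. Then, after extending $k$ by finitely many independent transcendentals and closing algebraically, the following holds. There is a connected algebraic group over $k$ with independent generic points $\alpha,\beta$ such that $\alpha,\beta,\alpha\beta$ are interalgebraic over $k$ with the three tuples on a chosen line.*

For an algebraically closed $E\subseteq K$, the *geometry of $K/E$* has points $\operatorname{acl}(E,x)$, $x\in K\setminus E$, with algebraic dependence over $E$.

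**Fact 2** (Evans–Hrushovski [EH2]; see also [Gi, Theorem 4.2]). *If $\operatorname{td}(K/E)\ge5$, every automorphism of this geometry is induced by some $\sigma\in\operatorname{Aut}(K)$ with $\sigma E=E$. If $\sigma$ induces the identity, then $\sigma$ is an integer power of Frobenius (the identity in characteristic zero).*

In §§2–6, $K$ is as in Theorem A and $G\ge\Gamma$ is **not** highly transitive. We prove that $G=\Gamma$.

## 2. The pregeometry of $G$

For finite $A\subseteq\Omega$, the set $K\setminus\operatorname{acl}(A)$ lies in a single orbit $O(A)$ of the pointwise stabilizer $G_{(A)}$. Put $\operatorname{cl}(A)=\Omega\setminus O(A)$. For infinite $A$, take the union over finite subsets. Clearly $\operatorname{cl}(A)\subseteq\mathbb P^1(\operatorname{acl}A)$.

**Lemma 1.** *The operator $\operatorname{cl}$ is a $G$-invariant pregeometry.*

*Proof.* We first show that $J=g(K\setminus E)$ is never contained in $\mathbb P^1(E')$, for $g\in G$ and small fields $E,E'$. Suppose it is. Composing with an element of $\mathrm{PGL}_2(E')$, assume $0,\infty\in J$. The group $g\operatorname{Aut}(K/E)g^{-1}$ is transitive on $J$ and trivial outside $J$.

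Given a finite $A\subseteq K^\times$, choose $c$ transcendental over $E'(A)$. Then $cJ$ contains $0,\infty$ and misses $A$. So some element of $G_{(A)}$ sends $0$ to $\infty$. By 2-transitivity, the pointwise stabilizer of every finite set is transitive on its complement, a contradiction.

It follows that $gO(A)$ meets $O(gA)$. Both are orbits of $G_{(gA)}$, so they are equal. This proves invariance. Monotonicity and $A\subseteq\operatorname{cl}(A)$ are clear.

Suppose $b\in\operatorname{cl}(A)$ and $c\notin\operatorname{cl}(A)$. Choose $g\in G_{(A)}$ with $gc$ transcendental over $A$. Since $gb\in\operatorname{cl}(A)$, the point $gc$ is transcendental over $A,gb$. Thus $c\notin\operatorname{cl}(A,b)$, which proves idempotence.

Finally, suppose $b\notin\operatorname{cl}(A)$ and $c\notin\operatorname{cl}(A,b)$. Moving first $b$ and then $c$, an element of $G_{(A)}$ makes them algebraically independent over $A$. Hence $b\notin\operatorname{cl}(A,c)$. This is exchange. ∎

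Write $r(A/C)$ for rank in this pregeometry, so that $r(A/C)\ge\operatorname{td}(A/C)$. We say that $X_0$ *spans* $X$ if $X\subseteq\operatorname{cl}(X_0)$. Exchange gives
$$x\in\operatorname{cl}(A\cup Y),\quad Y\text{ algebraically independent over }A,x\quad\Longrightarrow\quad x\in\operatorname{cl}(A).\tag{1}$$

Call a set $M$ *tight* if $r(A)=\operatorname{td}(A)$ for all finite $A\subseteq M$. For finite $M$ it suffices to check $A=M$, because $r(M/A)\ge\operatorname{td}(M/A)$. On a tight set, $\operatorname{cl}$-dependence and algebraic dependence coincide. Adjoining independent transcendentals preserves tightness.

**Lemma 2.** *Every countable $X\subseteq\Omega$ admits a rank-preserving bijection onto a tight set $M$ with $\operatorname{td}(K/M)$ infinite.*

*Proof.* Fix an infinite algebraically independent $Z$ with $\operatorname{td}(K/Z)$ infinite, and enumerate $X$. Suppose $g_j\in G$ maps $x_1,\dots,x_j$ to a tight subset of $\operatorname{acl}(Z)$. If $x_{j+1}\in\operatorname{cl}(x_1,\dots,x_j)$, put $g_{j+1}=g_j$. Otherwise, compose $g_j$ with an element that fixes the previous images and moves $g_jx_{j+1}$ to a member of $Z$ transcendental over them. The map $x_j\mapsto g_jx_j$ works. ∎

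## 3. Ranks of subfields

Every $\operatorname{cl}$-independent tuple can be moved by $G$ to an algebraically independent tuple. So $G$ is transitive on independent tuples of each length, and a circuit (a minimal dependent set) must exist.

Let $\kappa+1$ be the least size of a circuit. Then $G$ is $\kappa$-transitive. If we move $\kappa$ points of such a circuit into $\mathbb P^1(\operatorname{acl}\emptyset)$, the last point lands there too. Applying Möbius maps, we obtain a finite extension $F$ of the prime field and circuits
$$\{\infty,q_1,\dots,q_\kappa\},\qquad\{0,\lambda_1,\dots,\lambda_\kappa\},\qquad q_i,\lambda_i\in F.$$
In characteristic zero we scale so that the $q_i$ are algebraic integers.

Möbius invariance gives two rules for subsets of $K$.

- **(A)** If $X_0$ spans $X$, then $u+vX_0$ spans $u+vX$, for all $u,v\in K$.
- **(Q)** If $X_0$ spans $X$, then $0,\infty$ and the quotients of elements of $X_0$ span the quotients of elements of $X$. (Vary the numerator, then the denominator.)

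In particular,
$$u\in\operatorname{cl}\{u+\lambda_iv:1\le i\le\kappa\}\qquad(u,v\in K).\tag{2}$$

**Lemma 3.** *The fields $F$ and $F(t)$, for transcendental $t$, have finite rank.*

*Proof.* We treat two rings $\mathcal O$ together. The first is the ring of integers of $F$ in characteristic zero, with $\|z\|$ the largest absolute value of a conjugate of $z$. The second is $F[t]$, with $\|z\|=2^{\deg z}$. Choose distinct rational primes, respectively distinct monic irreducible polynomials, $\pi_1,\dots,\pi_\kappa$ with $\|\pi_i\|\ge2\|q_i\|$.

Let $a,c\in\mathcal O$ with $c\neq0$, and put $\eta=\max(\|a\|,\|c\|)$. By the Chinese remainder theorem there are $b,d\in\mathcal O$ such that $\pi_i$ divides $aq_i+b$ and $cq_i+d$ for every $i$. Adding $\prod\pi_i$ to $b$ if necessary, we get $ad-bc\ne0$. We can take $\|b\|,\|d\|\le C$, with $C$ independent of $a,c$.

The map $z\mapsto(az+b)/(cz+d)$ sends $\infty$ to $a/c$. It sends each $q_i$ to a point with homogeneous coordinates in $\mathcal O$ of norm at most $\eta/2+C$. These points span $a/c$, and $\eta/2+C\le3\eta/4$ when $\eta\ge4C$. By descent, the fraction field of $\mathcal O$ is spanned by the points with coordinates of norm at most $4C$.

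For the first ring there are finitely many such points. So $F$ has finite rank, which is trivial in positive characteristic. Applying (A) to one coefficient at a time, the polynomials of bounded degree have finite rank. Now (Q) handles $F(t)$. ∎

**Lemma 4.** *There is an integer $D$ such that the following hold for every algebraically independent $S\subseteq K$.*

1. *If $S$ is finite, then $F(S)$ has finite rank.*
2. *If $S$ is finite and $S'\subseteq F(S)$ is algebraically independent with $|S'|=|S|$, then $F(S')$ spans $F(S)$.*
3. *The fields $F(I)$, with $I\subseteq S$ and $|I|\le D$, together span $F(S)$.*

*Proof.* Suppose a polynomial $u\in F[S]$ has at least $\kappa$ terms, among them $u_1,\dots,u_\kappa$. Put $v=-\sum u_i/\lambda_i$. Each $u+\lambda_iv$ has fewer terms than $u$. By (2), the polynomials with fewer than $\kappa$ terms span $F[S]$.

Both $F$ and $\{t^j:j\ge0\}$ have finite rank. Apply (A) to one coefficient, or one power of one variable in one term, at a time. This shows that $F[S]$ has finite rank for finite $S$, and (Q) gives part 1. In part 2, the two nested fields are conjugate under $\operatorname{Aut}(K)$, so they have the same finite rank.

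For part 3, note that the powers of $t$ are dependent. After scaling, there are nonzero integers $e_1,\dots,e_l$ such that
$$1\in\operatorname{cl}\{\nu^{e_1},\dots,\nu^{e_l}\}$$
for one, and hence every, transcendental $\nu$.

Fix compatible roots of the variables and allow rational exponents. Suppose a monomial $\mu$ involves at least $l$ variables, among them $t_1,\dots,t_l$ with nonzero exponents $a_1,\dots,a_l$. Put $\nu=\prod_i t_i^{-a_i/e_i}$. Each $\mu\nu^{e_i}$ involves fewer variables than $\mu$. By (A), the elements $u+c\mu\nu^{e_i}$ span $u+c\mu$.

Thus $F[S]$ is spanned by sums of fewer than $\kappa$ terms, each involving fewer than $l$ variables. By (Q), $F(S)$ is spanned by the fields $F(I^{1/N})$ with $|I|\le2\kappa l$ and $N\ge1$. By part 2, $F(I)$ spans $F(I^{1/N})$. ∎

The next lemma will be applied to two different pregeometries.

**Lemma 5.** *Let $\mathrm c$ be a pregeometry on $K$ and let $F_1$ be a subfield. Assume:*

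1. *$F_1(x)\subseteq \mathrm c(F_1(x'))$ whenever $x,x'$ are finite tuples of equal length, each algebraically independent over $F_1$, with $x'\subseteq F_1(x)$;*
2. *$u\in \mathrm c\{u+\lambda v:\lambda\in F_1^\times\}$ for all $u,v\in K$.*

*If $S$ is finite, $Y$ is infinite, and $S\sqcup Y$ is algebraically independent over $F_1$, then $\operatorname{acl}(F_1,S)\subseteq \mathrm c(F_1(S,Y))$.*

*Proof.* Let $a=a_1,\dots,a_j$ be the distinct conjugates of an element algebraic over $F_1(S)$, and let $q$ be its inseparable degree. Choose distinct $t_0,\dots,t_{j-1}\in Y$. For $\lambda\in F_1^\times$, put
$$v_i=\sum_{e<j}t_ea_i^e,\qquad y_i=a_i+\lambda v_i.$$
The Vandermonde matrix is invertible, so the $y_i$ are algebraically independent over $F_1(S)$. The elementary symmetric functions of the $y_i^q$ are therefore also independent, and they lie in $F_1(S,Y)$. Assumption 1 gives $a+\lambda v_1\in \mathrm c(F_1(S,Y))$ for every $\lambda$. Now use assumption 2. ∎

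By Lemmas 4 and 5 and (2),
$$F(Y)\text{ spans }\operatorname{acl}(Y)\quad\text{for every infinite algebraically independent }Y.\tag{3}$$

We can now copy algebraic configurations into tight sets, multiplying all dimensions by a constant. The construction imitates the top cross-effect of a polynomial functor.

**Proposition 6.** *There are an integer $m\ge1$ and a countable algebraically closed $L\subseteq K$, with $\operatorname{td}(L)$ and $\operatorname{td}(K/L)$ infinite, such that the following holds. Let $L'\subseteq K$ be an algebraically closed extension of $L$ with $\operatorname{td}(L'/L)$ finite. Then there are tight sets $B\subseteq M$, with $\operatorname{td}(B)$ and $\operatorname{td}(K/M)$ infinite, and a finite set $x^*\subseteq M$ for each finite tuple $x$ from $L'$, such that*
$$\operatorname{td}(x_1^*,\dots,x_j^*/B)=m\operatorname{td}(x_1,\dots,x_j/L)\tag{4}$$
*for all finite tuples $x_1,\dots,x_j$ from $L'$.*

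*Proof.* By Lemma 4 there is a least $d$ for which some finite algebraically independent $Y_0$ satisfies
$$F(Y_0,S)\subseteq\operatorname{cl}\Big(\bigcup_{I\subseteq S,\ |I|\le d}F(Y_0,I)\Big)\tag{5}$$
for every $S$ algebraically independent over $Y_0$. Clearly $d\ge1$.

Extend $Y_0$ to a countably infinite algebraically independent $Y$ with $\operatorname{td}(K/Y)$ infinite. For $t=(t_1,\dots,t_d)$ algebraically independent over $Y$, put
$$m=r\Big(F(Y,t)\Big/\bigcup_iF(Y,t\setminus t_i)\Big).$$
Field isomorphisms preserve ranks. So this expression has the same value for any countably infinite algebraically independent set in place of $Y$.

By (5), $F(Y_0,t)$ spans $F(Y,t)$ over the displayed base, so $m$ is finite. Suppose $m=0$. Since $F(Y_0,t)$ has finite rank, it is spanned by $\bigcup_iF(Y_1,t\setminus t_i)$ for some finite $Y_1$ with $Y_0\subseteq Y_1\subseteq Y$. By conjugacy, this holds for every $d$-tuple algebraically independent over $Y_1$. Combined with (5), it shows that (5) holds with $(Y_1,d-1)$ in place of $(Y_0,d)$. This contradicts minimality, so $m\ge1$.

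Put $L=\operatorname{acl}(Y)$. Given $L'$, choose $s=(s_1,\dots,s_{d-1})$ algebraically independent over $L'$, and put
$$B_0=\operatorname{acl}(L,s)\cup\bigcup_i\operatorname{acl}(L',s\setminus s_i),\qquad\Phi(x)=\operatorname{acl}(L,s,x).$$
Let $T$ be any transcendence basis of $L'/L$. For $T'\subseteq T$, (3) and (5) give
$$\Phi(T')\subseteq\operatorname{cl}\Big(B_0\cup\bigcup_{z\in T'}\Phi(z)\Big).\tag{6}$$
Indeed, a field $F(Y_0,I)$ occurring in (5) lies in $B_0$ unless $I=s\cup\{z\}$ with $z\in T'$.

For $z\in T$, (3) and the definition of $m$ give $r(\Phi(z)/B_0)\le m$. Using $Y\cup(T\setminus z)$ in place of $Y$ gives
$$r\big(\Phi(T)\,/\,B_0\cup\Phi(T\setminus z)\big)=m.$$
By (6), $\Phi(z)$ also has rank $m$ over this larger base. Hence $\bigcup_{z\in T'}\Phi(z)$ and $\Phi(T')$ both have rank $m|T'|$ over $B_0$.

Given tuples $x_1,\dots,x_j$, choose a transcendence basis $T'$ over $L$ from their coordinates. The set $\bigcup_i\Phi(x_i)$ lies between the two sets just considered. So its rank over $B_0$ is $m|T'|$.

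Finally, apply Lemma 2 to $\operatorname{acl}(L',s)$. Let $M$ be its image, $B$ the image of $B_0$, and $x^*$ the image of a basis of $\Phi(x)$ over $B_0$. ∎

## 4. An algebraic group compatible with the pregeometry

Let $\Delta$ be a connected algebraic group over $L$, to be chosen in §5. Take independent generic points $a,b,c\in\Delta(K)$, and apply Proposition 6 to $L'=\operatorname{acl}(L,a,b,c)$. By (4), the tuples
$$a^*,\ b^*,\ (ab)^*,\ c^*,\ (bc)^*,\ (abc)^*$$
form a group configuration over $k=\operatorname{acl}(B)$.

Apply Fact 1. Choose its extra transcendentals independent over $M$, and adjoin them to both $B$ and $M$. This preserves tightness and (4). We obtain a connected algebraic group $H$ over $k$, of dimension $n=m\dim\Delta$, with independent generics $\alpha,\beta$. The points $\alpha,\beta,\alpha\beta$ are interalgebraic over $k$ with
$$P=a^*,\qquad Q=b^*,\qquad R=(ab)^*,$$
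respectively. The next lemma is a standard stabilizer argument.

**Lemma 7.** *For each connected closed subgroup $\Sigma\le\Delta$ over $L$, there is a connected closed subgroup $\Sigma^*\le H$ over $k$ such that the point $\beta\Sigma^*$ of $H/\Sigma^*$ is interalgebraic over $k$ with $(b\Sigma)^*$. The assignment preserves inclusion and normality, and*
$$\dim(\Sigma_1^*\cap\Sigma_2^*)=m\dim(\Sigma_1\cap\Sigma_2).$$

*Proof.* Put $\gamma=\alpha\beta$, $y=(b\Sigma)^*$ and $z=(ab\Sigma)^*$. By (4), $y$ is algebraic over $k(\beta)$, $z$ is algebraic over $k(\gamma)$, and $\operatorname{acl}(k,\alpha,y)=\operatorname{acl}(k,\alpha,z)$.

Let $V$ be the locus of $\beta$ over $\operatorname{acl}(k,y)$, and $V'$ the locus of $\gamma$ over $\operatorname{acl}(k,z)$. Adjoining $\alpha$ changes neither locus, so $V'=\alpha V$. Hence the irreducible variety
$$S=\beta^{-1}V=\gamma^{-1}V'$$
is defined over $\operatorname{acl}(k,\beta)\cap\operatorname{acl}(k,\gamma)=k$.

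By conjugacy, $V=\beta'S$ for every generic $\beta'\in V$. So a generic element of $S$ stabilizes $S$ under left translation. The stabilizer is closed and $1\in S$, so $S$ is a subgroup. Put $\Sigma^*=S$. The point $\beta S$ is algebraic over $k(y)$, and both $\beta S$ and $y$ have transcendence degree $n-\dim S$ over $k$. Thus they are interalgebraic.

The pair $(b\Sigma_1,b\Sigma_2)$ has transcendence degree $\operatorname{codim}(\Sigma_1\cap\Sigma_2)$ over $L$, and similarly in $H$. So (4) gives the dimension formula. By connectedness, the formula implies preservation of inclusion.

If $\Sigma$ is normal, then $ab\Sigma=\Sigma ab$. The same argument with left and right exchanged gives $V'=S'\gamma$ for a subgroup $S'$ over $k$. Thus $\gamma S\gamma^{-1}=S'$ for generic $\gamma$, and hence for all $\gamma\in H$. So $S$ is normal. ∎

Choose a finite $C_0\subseteq B$ such that $H$ is defined over $k_0=\operatorname{acl}(C_0)$ and $P,Q,R$ are interalgebraic with $\alpha,\beta,\alpha\beta$ over $k_0$. By tightness, each of $P,Q,R$ has rank $n$ over $C_0$ and lies in the closure of $C_0$ and the other two. Choose a finite $C_1$ with $C_0\subseteq C_1\subseteq B$ and $\operatorname{td}(C_1/C_0)\ge2n$. Put $E_0=\operatorname{acl}(C_1)$.

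**Lemma 8.** *Let $E\supseteq E_0$ be a small field and let $h\in H(K)$ be generic over $E$. The set*
$$[h]_E=\operatorname{cl}(E\cup\sigma Q),\qquad\text{where }\sigma\in\operatorname{Aut}(K/k_0),\ \sigma\beta=h,$$
*does not depend on $\sigma$. Moreover:*

1. *$r([h]_E/E)=n$ and $\operatorname{acl}([h]_E)=\operatorname{acl}(E,h)$;*
2. *$[eh]_E=[h]_E$ for all $e\in H(E)$;*
3. *$[gh]_E\subseteq\operatorname{cl}([g]_E\cup[h]_E)$ if $g,h$ are independent generics over $E$.*

*Proof.* Consider the three analogous definitions $[h]_1,[h]_2,[h]_3$, which use $(\alpha,P)$, $(\beta,Q)$ and $(\alpha\beta,R)$. Let $e\in H(E)$ be generic over $k_0$. Take any $\sigma,\tau\in\operatorname{Aut}(K/k_0)$ with $\sigma\alpha=h$ and $\tau(\alpha\beta)=he$.

The fields $\operatorname{acl}(k_0,\alpha)$ and $\operatorname{acl}(k_0,\alpha\beta)$ are linearly disjoint over $k_0$, as are their respective images. So one automorphism $\rho$ agrees with $\sigma$ on the first and with $\tau$ on the second. Then $\rho\beta=e$, so $\rho Q\subseteq E$. It follows that $\operatorname{cl}(E\cup\sigma P)=\operatorname{cl}(E\cup\tau R)$.

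Since $\sigma,\tau$ were arbitrary, both sides are well defined and $[h]_1=[he]_3$. Symmetrically, $[h]_2$ is well defined and equals $[eh]_3$.

For $e_1,e_2\in H(E)$ independent and generic over $k_0$, we get
$$[h]_3=[he_1^{-1}]_1=[he_1^{-1}e_2]_3=[h]_1.$$
Similarly $[h]_3=[h]_2$. This proves part 2 when $e$ is generic over $k_0$. Such elements generate $H(E)$, because $\operatorname{td}(E/k_0)\ge2n$.

Part 1 follows from interalgebraicity and $n=\operatorname{td}(\sigma Q/E)\le r(\sigma Q/E)\le r(Q/C_0)=n$. For part 3, conjugate $(\alpha,\beta)$ to $(g,h)$ over $k_0$. ∎

Write $[h]=[h]_{E_0}$, so that $[h]_E=\operatorname{cl}(E\cup[h])$. For a small set $X\supseteq E_0$, define
$$H_X=\{g\in H(K):[gh]\subseteq\operatorname{cl}(X\cup[h])\text{ for }h\text{ generic over }X,g\}.$$
By conjugacy, the choice of $h$ is irrelevant. Both $[h]$ and $[gh]$ have rank $n$ over $X$. So the condition is equivalent to $\operatorname{cl}(X\cup[gh])=\operatorname{cl}(X\cup[h])$, and $H_X$ is a subgroup.

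This subgroup increases with $X$ and depends only on $\operatorname{cl}(X)$. It satisfies $\sigma H_X=H_{\sigma X}$ for $\sigma\in\operatorname{Aut}(K/E_0)$. Lemma 8 gives:

- **(H1)** $H_X\subseteq H(\operatorname{acl}X)$, with equality when $X$ is a small field.
- **(H2)** If $g$ is generic over $E_0$ and $[g]\subseteq\operatorname{cl}(X)$, then $g\in H_X$.

For the inclusion in (H1), note that $g\in H_X$ is algebraic over $X,h$ and independent of $h$ over $X$.

**Lemma 9.** *Let $E\supseteq E_0$ be a small field and $u:\mathbb G_a\to H$ an embedding of algebraic groups over $E$. Let $x,\lambda\in K\setminus E$ be interalgebraic over $E$. Suppose that*
$$u(z)\in H_X\iff u(\lambda z)\in H_X\tag{7}$$
*for all $z\in K$ and all small $X\supseteq E\cup\{x\}$. Then*
$$\operatorname{cl}(E\cup A)=\mathbb P^1(\operatorname{acl}(E\cup A))\qquad\text{for all }A\subseteq\Omega.\tag{8}$$

*Proof.* For small $X\supseteq E$, put $K_X=u^{-1}(H_X)$. This is an additive group containing $E$. Call $(y,\mu)$ *linked* if it is conjugate to $(x,\lambda)$ over $E$. Every element of $K\setminus E$ occurs in each position of some linked pair. We claim that, for linked pairs,
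$$y\in\operatorname{cl}(X)\iff\mu\in K_X.\tag{9}$$

If $y\in\operatorname{cl}(X)$, then (7) and conjugacy give $\mu K_X=K_X$. In particular $\mu\in K_X$.

Conversely, let $\mu\in K_X$, and take $h$ generic over $X,y$. By the first implication, $[u(\mu)h]\subseteq\operatorname{cl}(E,y,[h])$. By (H1), some $w\in[u(\mu)h]$ lies outside $\operatorname{cl}(E,[h])$. Exchange gives
$$y\in\operatorname{cl}(E,[h],w)\subseteq\operatorname{cl}(X,[h]).$$
A basis of $[h]$ over $E_0$ is algebraically independent over $X,y$. So (1) gives $y\in\operatorname{cl}(X)$, proving (9).

It follows that $\mu K_X=K_X$ for every $\mu\in K_X\setminus E$. If $K_X\ne E$, these elements generate $K_X$ additively. In either case $K_X$ is a field.

For each $\mu\notin E$ choose a linked partner $y_\mu$, and put $y_\mu=0$ for $\mu\in E$. Pull back the pregeometry $\operatorname{cl}(E\cup\,\cdot\,)$ along $\mu\mapsto y_\mu$. This gives a pregeometry $\mathrm c$ on $K$. By (9), its closed sets are fields containing $E$. Also $\mathrm c(Z)\subseteq\operatorname{acl}(E,Z)$.

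Lemma 5 applies to $\mathrm c$ with $F_1=E$. Its first assumption holds because the two tuples are $\mathrm c$-independent of equal size and one lies in the closure of the other. Its second holds because closed sets are $E$-subspaces. Removing the auxiliary transcendentals as in (1), we obtain $\mathrm c(Z)=\operatorname{acl}(E,Z)$.

Linked elements are interalgebraic over $E$, so (9) now gives (8) on $K$. Finally, $\infty\in\operatorname{cl}(q_1,\dots,q_\kappa)\subseteq\operatorname{cl}(E)$. ∎

## 5. Recovering algebraic dependence

We now verify the hypothesis of Lemma 9. We use von Staudt's construction, which Evans and Hrushovski applied to algebraic matroids in [EH1]. For related arguments with the affine group in positive characteristic, see Boege and Yashfe [BY].

Commutative algebraic groups up to isogeny form an abelian category [Br]. We write $\operatorname{End}$ for endomorphisms in this category.

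**Lemma 10.** *Let $\mathbb F$ be a field and $A$ a connected algebraic group of dimension $3m$. Suppose $V\mapsto A_V$ assigns connected closed normal subgroups of $A$ to the subspaces of $\mathbb F^3$, with*
$$\dim(A_V\cap A_{V'})=m\dim(V\cap V').$$
*Then $A$ is commutative. Up to isogeny, $A=W^3$, with the factors corresponding to the coordinate axes. There is a unital ring homomorphism $\mathbb F\to\operatorname{End}(W)$, $x\mapsto f_x$, such that $A_{\langle(1,x,y)\rangle}$ is the image of $(1,f_x,f_y)$.*

*Proof.* By dimension, the assignment preserves inclusion and $A_{V+V'}=A_VA_{V'}$. Connected normal subgroups with finite intersection commute. So the subgroups attached to distinct lines commute. Each line lies in the span of two others, so each of these subgroups is commutative. Hence so is $A$.

Work up to isogeny. Then $A$ is the direct sum of its three axis subgroups. Identify these with a single $W$ so that $A_{\langle(1,1,1)\rangle}$ is the diagonal. Each $A_{\langle(1,x,y)\rangle}$ is the graph of a morphism $W\to W^2$. Adding the third or the second axis shows that this morphism has the form $(f_x,f'_y)$. We have $f_0=f'_0=0$ and $f_1=f'_1=1$.

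The plane spanned by $(1,0,0)$ and $(1,1,y)$ corresponds to the equation $w_3=f'_yw_2$. It contains $(1,x,xy)$, so $f'_{xy}=f'_yf_x$. Taking $y=1$ gives $f'=f$, and multiplicativity follows.

The line through $(0,1,1)$ corresponds to $w_1=0$, $w_2=w_3$. So the plane spanned by $(0,1,1)$ and $(1,0,y)$ corresponds to $w_3=w_2+f_yw_1$. It contains $(1,x,x+y)$, so $f_{x+y}=f_x+f_y$. ∎

We also use the following consequence of exchange.

**(E)** If $x_1,\dots,x_j$ are algebraically independent over a small field $E_1$ and $\lambda\in\operatorname{acl}(E_1,x_1,\dots,x_j)\setminus E_1$, then for some $i$ we have $\lambda\notin E:=\operatorname{acl}(E_1,\{x_e:e\ne i\})$. In that case $\lambda$ and $x_i$ are interalgebraic over $E$.

**Proposition 11.** *There is a small field $E$ of finite rank that satisfies (8).*

*Proof.* We first obtain (8) in each characteristic, and then prove finiteness of the rank.

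**Characteristic $p>0$.** Take $\Delta=\mathbb G_a^3\rtimes\mathbb G_m^3$, where $(t_1,t_2,t_3)$ acts as the scalar $t_1$. Put $N=(\mathbb G_a^3)^*$.

Apply Lemmas 7 and 10 to the linear subspaces of $\mathbb G_a^3$ defined over $\mathbb F_p$. This shows that $N$ is commutative and killed by $p$. Hence it is unipotent.

Next use the preimages in $\Delta$ of the subtori of $\mathbb G_m^3$, which are indexed by the subspaces of $\mathbb Q^3$. Lemma 10 shows that $H/N$ is commutative and that multiplication by $p$ on it is an isogeny. So $H/N$ is semiabelian.

Let $T_0=\mathbb G_m^3$, let $T_1\ne T_0$ be a conjugate of it over $L$, and put $S_i=T_i^*$. By Lemma 7, $S_0\ne S_1$ and both maps $S_i\to H/N$ are isogenies. Thus each $S_i$ is semiabelian, $H=NS_i$, and $H$ is solvable. If $H$ were commutative, we would have $S_0=pH=S_1$. So $S_0$ does not centralize $N$.

Torsion points of order prime to $p$ are dense in $S_0$. Choose one, $s$, that acts nontrivially on $N$. The group $V=(s-1)N$ is nontrivial, connected and normal in $H$. The sum of the powers of $s$ annihilates $V$, so $s$ has no nonzero fixed point in $V$.

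The group $H$ acts on $V$ through $H/Z(H)$, which is connected, solvable and, by Rosenlicht's theorem, affine. By the Lie–Kolchin theorem for $V\rtimes(H/Z(H))$, the group $V$ contains an $H$-invariant subgroup isomorphic to $\mathbb G_a$. We obtain an embedding $u:\mathbb G_a\to H$ and a character $\chi$ with
$$g\,u(z)\,g^{-1}=u(\chi(g)z).$$
Since $\chi(s)\ne1$, the character is nonconstant.

Let $u$ and $\chi$ be defined over a small field $E_1\supseteq E_0$. Take $g$ generic over $E_1$, and put $\lambda=\chi(g)\notin E_1$. Apply (E) to $\lambda$ and a basis $x_1,\dots,x_n$ of $[g]$ over $E_0$. For small $X\supseteq E\cup\{x_i\}$, (H2) gives $g\in H_X$. Conjugation by $g$ proves (7), and Lemma 9 gives (8).

**Characteristic zero.** Take $\Delta=\mathbb G_a^3$, and apply Lemmas 7 and 10 with $\mathbb F=L$. Then $H$ is commutative, and we write it additively.

The field $L$ acts up to isogeny on the semiabelian quotient of $W$ by its maximal unipotent subgroup. The endomorphism algebra of a semiabelian variety is finite-dimensional over $\mathbb Q$, whereas $L$ is not. So this quotient is zero. Thus $H=W^3$ is a vector group, and the $f_\theta$, $\theta\in L$, are commuting linear maps over $k$.

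Choose a common eigenvector $w$ over $k$, with $f_\theta w=\varphi(\theta)w$. Then $\varphi:L\to k$ is a field embedding. Put $u(z)=(zw,0,0)$.

*Claim.* Let $\Sigma_1,\Sigma_2$ be complementary subspaces of $L^3$. For every sufficiently large finite $C\subseteq B$, the following holds. If $X\supseteq E_0$ is small, $C\subseteq\operatorname{cl}(X)$, $s_i\in\Sigma_i^*(K)$ and $s_1+s_2\in H_X$, then $s_1,s_2\in H_X$.

To prove the claim, put $Q_i=(b+\Sigma_i)^*$. By (4) and tightness, for large $C\supseteq C_1$ we have
$$Q_i\subseteq\operatorname{cl}(C,Q),\qquad Q\subseteq\operatorname{cl}(C,Q_1,Q_2).$$
We may also assume that $\Sigma_i^*$ is defined over $\operatorname{acl}(C)$ and that $Q_i\subseteq\operatorname{acl}(C,\beta+\Sigma_i^*)$. Here cosets are regarded as points of the quotient.

Take $h$ generic over $X,s_1,s_2$, and choose $\rho\in\operatorname{Aut}(K/\operatorname{acl}C)$ with $\rho\beta=h$. Both $h$ and $h-s_1$ are generic points of the irreducible coset $h+\Sigma_1^*$ over the field $\operatorname{acl}(C,h+\Sigma_1^*)$. So some automorphism fixes this field, and therefore $\rho Q_1$, while sending $h$ to $h-s_1$. It follows that $\rho Q_1\subseteq\operatorname{cl}(C,[h-s_1])$. Likewise $\rho Q_2\subseteq\operatorname{cl}(C,[h+s_2])$. Hence
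$$[h]\subseteq\operatorname{cl}(C,[h-s_1],[h+s_2])\subseteq\operatorname{cl}(X,[h-s_1]),$$
where the second inclusion uses $s_1+s_2\in H_X$. Thus $s_1\in H_X$, and then $s_2\in H_X$. This proves the claim.

Choose a finite $C_2$, with $C_1\subseteq C_2\subseteq B$, such that $u$ is defined over $E_1=\operatorname{acl}(C_2)$. Since $\operatorname{td}(L)$ is infinite, there is $\theta\in L$ with $\lambda=\varphi(\theta)\notin E_1$. Choose a finite $C$, with $C_2\subseteq C\subseteq B$ and $\lambda\in\operatorname{acl}(C)$, for which the claim holds for the three pairs
$$\big(\langle(1,\theta^{\pm1},0)\rangle,\ 0\times L\times L\big),\qquad\big(\langle(1,1,0)\rangle,\ L\times0\times L\big).$$
For $v\in W(K)$ and $v'=f_{\theta^{\pm1}}v$, we have
$$(v,0,0)=(v,v',0)-(0,v',0),\qquad(0,v',0)=(v',v',0)-(v',0,0).$$
So $(v,0,0)\in H_X$ implies $(v',0,0)\in H_X$. This proves (7) for all small $X\supseteq E_0$ with $C\subseteq\operatorname{cl}(X)$.

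Apply (E) to $\lambda$ and a transcendence basis $x_1,\dots,x_j\in C$ of $C$ over $E_1$. By tightness, $C\subseteq\operatorname{cl}(C_2,x_1,\dots,x_j)\subseteq\operatorname{cl}(E,x_i)$. Lemma 9 again gives (8).

**Finite rank.** Let $S$ be a transcendence basis of $E$, and let $Y$ be infinite and algebraically independent over $E$. Take $I\subseteq Y$ of size $D$, with $D$ as in Lemma 4. The field $F(S,I)$ has finite rank, and (8) puts it in $\operatorname{cl}(E,I)$. So it lies in $\operatorname{cl}(A,I)$ for some finite $A\subseteq E$.

By conjugacy over $E$, the same $A$ works for every such $I$. Lemma 4 and (3) give
$$E\subseteq\operatorname{cl}(F(S,Y))\subseteq\operatorname{cl}(A,Y).$$
By (1), $E\subseteq\operatorname{cl}(A)$. ∎

## 6. Proof of Theorem A

Fix $E$ as in Proposition 11. The closed sets containing $E$ are exactly the sets $\mathbb P^1(E')$ with $E'\supseteq E$ algebraically closed, and
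$$r(E')=r(E)+\operatorname{td}(E'/E).\tag{10}$$
Every element of $G$ that stabilizes such a set $\mathbb P^1(E')$ induces an automorphism of the geometry of $K/E'$.

**Lemma 12.** *Let $E\subsetneq E'\subseteq E''$ be small fields. Suppose $f\in G$ fixes $\mathbb P^1(E')$ pointwise and $f(x)\in\operatorname{acl}(E'',x)$ for all $x\in K$. Then $f=1$.*

*Proof.* By Fact 2, $f$ acts on the geometry of $K/E$ as some field automorphism $\sigma$ stabilizing $E$. Then $\sigma x\in\operatorname{acl}(E'',x)$ for all $x$. In particular $\sigma E''\subseteq E''$, and equality holds by transcendence degree. Thus $\sigma$ acts trivially on the geometry of $K/E''$. By Fact 2, it is a power of Frobenius. Therefore
$$f(x)\in\operatorname{acl}(E,x)\qquad(x\in K).$$

Choose $e\in E'\setminus E$. The conjugates of $f$ by $z\mapsto z+e$ and by $z\mapsto ez$ satisfy the same hypotheses as $f$. So, for $x\in K\setminus E'$ and $y=f(x)$, we also have $y+e\in\operatorname{acl}(E,x+e)$ and $ey\in\operatorname{acl}(E,ex)$. Hence
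$$y-x\in\operatorname{acl}(E,x)\cap\operatorname{acl}(E,x+e)=E,$$
$$y/x\in\operatorname{acl}(E,x)\cap\operatorname{acl}(E,ex)=E.$$
Since $x\notin E$, this forces $y=x$. ∎

Now let $g\in G$. We multiply $g$ by elements of $\Gamma$ until it becomes the identity.

*Step 1: remove a field automorphism.* Choose a small field $E^+\supsetneq E$. The closed set $\operatorname{cl}(E^+\cup g^{-1}E^+)$ has finite rank, so it equals $\mathbb P^1(E')$ for a small field $E'\supsetneq E$. Its image under $g$ is closed, contains $E$, and has the same rank. By (10), that image is the projective line over a field isomorphic to $E'$.

After composing with a field automorphism, we may therefore assume that $g$ stabilizes $\mathbb P^1(E')$. By Fact 2, after composing with another, we may also assume that $g$ acts trivially on the geometry of $K/E'$.

*Step 2: remove a Möbius map.* For $\tau\in\operatorname{Aut}(K/E')$, the commutator $g^{-1}\tau^{-1}g\tau$ satisfies the hypotheses of Lemma 12 with $E''=E'$. So $g$ commutes with $\operatorname{Aut}(K/E')$.

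Fix $x\in K\setminus E'$. Then $x$ and $gx$ have the same stabilizer in $\operatorname{Aut}(K/E')$. Hence $E'(x)$ and $E'(gx)$ have the same perfect closure. It follows that $gx=\gamma(\phi x)$ for some $\gamma\in\mathrm{PGL}_2(E')$ and some integer power $\phi$ of Frobenius, with $\phi=1$ in characteristic zero.

Both $g$ and $\gamma\phi$ commute with $\operatorname{Aut}(K/E')$, which is transitive on $K\setminus E'$. So they agree on $K\setminus E'$. We may thus assume that $g$ is the identity outside $\mathbb P^1(E')$.

*Step 3: conclude.* Choose $t\in K\setminus E'$, and put $\delta(z)=t+1/(z-t)$ and $E''=\operatorname{acl}(E',t)$. Then $\delta(\mathbb P^1(E'))\subseteq E''\setminus E'$. So $\delta g\delta^{-1}$ moves only points of $E''\setminus E'$. By Lemma 12 it is the identity.

Hence $G=\Gamma$, so every group properly containing $\Gamma$ is highly transitive.

Finally, $\Gamma$ is proper because it is not 4-transitive. It is closed because it is the group preserving all projective relations: a permutation that preserves them and fixes $0,1,\infty$ preserves addition and multiplication. ∎

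## 7. Proof of Corollary B

We use the ultrapower form of Svenonius's theorem proved in [MSS] and credited there to András Simon. It says that a relation $S$ is definable in a structure $\mathfrak M$ if and only if, for every ultrafilter $\mathcal U$, every automorphism of $\mathfrak M^{\mathcal U}$ preserves $S^{\mathcal U}$.

Let $S$ be projective. The hypothesis on $R$ says that it separates two tuples with the same equality pattern. This is a first-order property of $K$. So are the invariance of $R$ and $S$, and the assertion that a given formula defines $S$ from $R$. Passing to an elementary extension, we may therefore assume that $\operatorname{td}(K)$ is infinite.

Each ultrapower $K^{\mathcal U}$ is then algebraically closed of infinite transcendence degree. The automorphism group of $(\mathbb P^1(K^{\mathcal U}),R^{\mathcal U})$ contains $\mathrm{P\Gamma L}_2(K^{\mathcal U})$ and is not highly transitive. By Theorem A it equals $\mathrm{P\Gamma L}_2(K^{\mathcal U})$, which preserves $S^{\mathcal U}$. So $S$ is definable from $R$. ∎

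## References

- [Ba] M. Bays, *Geometric stability theory*, in *Lectures in Model Theory*, European Mathematical Society, 2018.
- [BR] F. Bogomolov and M. Rovinsky, *Collineation group as a subgroup of the symmetric group*, arXiv:1209.0954.
- [Br] M. Brion, *Commutative algebraic groups up to isogeny*, arXiv:1602.00222.
- [BY] T. Boege and G. Yashfe, *Recognition of algebraic matroids is undecidable*, arXiv:2607.14907.
- [EH1] D. M. Evans and E. Hrushovski, *Projective planes in algebraically closed fields*, Proc. London Math. Soc. (3) 62 (1991), 1–24.
- [EH2] D. M. Evans and E. Hrushovski, *The automorphism group of the combinatorial geometry of an algebraically closed field*, J. London Math. Soc. (2) 52 (1995), 209–225.
- [Gi] J. Gismatullin, *Combinatorial geometries of field extensions*, arXiv:0903.1338.
- [HK] Y. Halevi and I. Kaplan, *A generalization of von Staudt's theorem on cross-ratios*, arXiv:1803.08520.
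- [KS] I. Kaplan and P. Simon, *The affine and projective groups are maximal*, Trans. Amer. Math. Soc. 368 (2016), 5229–5245.
- [MSS] J. Madarász, M. Stannett and G. Székely, *Definable coordinate geometries over fields, part 1: theory*, arXiv preprint, July 2025.
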